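\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Pm}{\mathcal P}

\begin{document}

\title[A short construction of vortex sheets]{A short construction of co-rotating and traveling vortex sheets for the 2D incompressible Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao, Qin and Zou on co-rotating and traveling vortex sheets supported on small closed curves. When the sheets are parametrized by circulation, each problem becomes one complex equation for one function. In a Wiener algebra the Birkhoff--Rott integral is given by a geometric series, so the implicit function theorem applies without singular integral estimates. The error in the angular velocity and in the traveling speed improves from $O(\varepsilon)$ to $O(\varepsilon^4)$.
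\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Euler equation, vortex sheets, circulation parameter, Wiener algebra}

\section{Introduction and main results}

We identify $\R^2$ with $\C$. The vorticity $\vartheta$ and the velocity $\mathbf v$ of an ideal fluid filling the plane satisfy
\begin{equation}\label{euler}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad \mathbf v=K*\vartheta,\qquad K(z)=\frac{iz}{2\pi|z|^2}.
\end{equation}
This paper deals with vortex sheets on finitely many disjoint simple closed curves, each of circulation $2\pi\sigma_k$ with $\sigma_k=\pm1$. We describe the curves by smooth families of embeddings $z_k(t,\cdot):\R/2\pi\Z\to\C$ and take the circulation as parameter. This means that
\begin{equation}\label{measure}
\int\varphi\,d\vartheta(t)=\sum_k\sigma_k\int_0^{2\pi}\varphi(z_k(t,\alpha))\,d\alpha,\qquad \varphi\in C_c^\infty(\R^2).
\end{equation}
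Write $\fint=\frac1{2\pi}\int_0^{2\pi}$. We call $\vartheta$ a \emph{vortex sheet solution} of \eqref{euler} if for every $j$ the Birkhoff--Rott equation \cite{Bir,Rott} holds:
\begin{equation}\label{BR}
\overline{\partial_tz_j(t,\alpha)}=-i\sum_k\sigma_k\,PV\!\fint\frac{d\beta}{z_j(t,\alpha)-z_k(t,\beta)}.
\end{equation}
Such a $\vartheta$ is a weak solution of \eqref{euler}. Indeed, for $k=j$ the integrand equals $1/(\partial_\alpha z_j(t,\alpha)(\alpha-\beta))+O(1)$ near $\beta=\alpha$, so the principal value converges uniformly in $\alpha$. We may therefore differentiate \eqref{measure}, insert \eqref{BR} and symmetrize, which gives
\[
\frac{d}{dt}\int\varphi\,d\vartheta=\frac12\iint\big(\nabla\varphi(z)-\nabla\varphi(z')\big)\cdot K(z-z')\,d\vartheta(z)\,d\vartheta(z').
\]
This is the weak form of \eqref{euler} for measures in $H^{-1}$ \cite{Del,Sch}; see also \cite{LNS}.

The Cauchy problem for vortex sheets is locally solvable for analytic data \cite{SSBF} and ill-posed in Sobolev spaces \cite{CO}. Duchon and Robert \cite{DR} constructed global solutions near a flat sheet. Other global solutions are provided by relative equilibria. Protas and Sakajo \cite{PS} found rotating configurations of segments, and G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} obtained rotating closed sheets by bifurcation from a circle.

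Cao, Qin and Zou \cite{CQZ} showed that the point vortices of a rotating regular polygon, or of a traveling pair, can be replaced by small closed sheets. Their unknowns are the polar radius and the strength of a sheet. These solve two coupled singular integro-differential equations, and most of the proof consists of estimates for the corresponding functionals and their derivatives. The same formulation has been applied to stationary sheets in domains \cite{CQZ2} and, by Cuba \cite{Cuba}, to asymmetric pairs.

A neighboring problem is that of hollow vortices. Pocklington \cite{Poc} found a traveling pair by means of elliptic functions. Chen, Walsh and Wheeler \cite{CWW} treated general nondegenerate configurations, with a conformal map and a complex potential as unknowns. A traveling hollow pair becomes a pair of vortex sheets when its cavities are filled with fluid at rest in the moving frame. This device fails for rotating configurations, where such fluid has nonzero vorticity.

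Our aim is to prove both theorems of \cite{CQZ} directly from \eqref{BR}. The starting point is that the measure \eqref{measure} is unchanged by a shift of $\alpha$. Hence we may look for relative equilibria as \emph{traveling waves in the circulation parameter}.

We need some notation. Let $\zeta=e^{i\alpha}$ and $\eta=e^{i\beta}$ denote points of the unit circle $\T$. We also write $\zeta$ for the identity function on $\T$, and $\Pm u=\fint u\,d\alpha$ for the mean. Fix $d>0$ and an integer $m\ge2$. All constants below depend only on $d$ and $m$. With $\omega=e^{2\pi i/m}$, set
\[
h_m(a,b)=\sum_{k=1}^{m-1}\frac1{(d-a)-\omega^k(d-b)}.
\]
This function is holomorphic near $(0,0)$. Its Taylor coefficients are real, because conjugation permutes the numbers $\omega^k$. Since $\operatorname{Re}\frac1{1-\omega^k}=\frac12$, we have
\begin{equation}\label{h0}
h_m(0,0)=\frac{m-1}{2d}.
\end{equation}
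For a smooth embedding $w:\T\to\C$ and small $\varepsilon$, put $Dw=-i\partial_\alpha w$ and
\begin{align}
E(w)(\zeta)&=\frac12\,\overline{Dw(\zeta)}-PV\!\fint\frac{d\beta}{w(\zeta)-w(\eta)},\label{E}\\
I_m(\varepsilon,w)(\zeta)&=\fint h_m\big(\varepsilon w(\zeta),\varepsilon w(\eta)\big)\,d\beta.\label{I}
\end{align}

We first consider $m$ equal sheets rotating about the point $d$ with angular velocity $\Omega$. For small $\varepsilon>0$ and $0\le k\le m-1$, take $\sigma_k=1$ and
\begin{equation}\label{rot}
z_k(t,\alpha)=d+\omega^ke^{i\Omega t}\Big(\varepsilon w\big(e^{i(\alpha+ct)}\big)-d\Big),\qquad c=\frac1{2\varepsilon^2}.
\end{equation}
The number $c$ is the rate at which the labels go around an isolated circular sheet of radius $\varepsilon$. Insert \eqref{rot} into \eqref{BR}, shift $\alpha$ and $\beta$ by $ct$, and cancel the factor $-i\omega^{-j}e^{-i\Omega t}$. For every $j$ and $t$ the result is
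\[
\Omega(\varepsilon\overline w-d)+\frac1{2\varepsilon}\overline{Dw}=\frac1\varepsilon\,PV\!\fint\frac{d\beta}{w(\zeta)-w(\eta)}-I_m(\varepsilon,w).
\]
Thus \eqref{rot} solves \eqref{BR} for all $t\in\R$ if and only if
\begin{equation}\label{F}
F(\varepsilon,\Omega,w):=E(w)+\varepsilon\big[I_m(\varepsilon,w)-\Omega(d-\varepsilon\overline w)\big]=0.
\end{equation}

We state the results in the polar form used in \cite{CQZ}. The sheet around the origin will be the measure $\mu_\varepsilon$ given by
\begin{equation}\label{mu}
\int\varphi\,d\mu_\varepsilon=\int_0^{2\pi}\varphi\big(\varepsilon R(x)e^{ix}\big)\gamma(x)\,dx,
\end{equation}
where $R$ and $\gamma$ are even, $2\pi$-periodic, real analytic functions such that, uniformly in $x$,
\begin{equation}\label{Rgamma}
R=1+O(\varepsilon^2),\qquad\gamma=1+O(\varepsilon^2),\qquad\fint\gamma\,dx=1.
\end{equation}

\begin{theorem}\label{thm1}
Let $m\ge2$ and $d>0$. For every sufficiently small $\varepsilon>0$ there are a measure $\mu_\varepsilon$ as in \eqref{mu}--\eqref{Rgamma} and an angular velocity
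\[
\Omega=\frac{m-1}{2d^2}+O(\varepsilon^4)
\]
with the following property. If $\vartheta_{0,\varepsilon}$ is the sum of the images of $\mu_\varepsilon$ under the rotations about $d$ through the angles $2\pi k/m$, $0\le k\le m-1$, then
\[
\vartheta_\varepsilon(t,z)=\vartheta_{0,\varepsilon}\big(d+e^{-i\Omega t}(z-d)\big),\qquad t\in\R,
\]
is a vortex sheet solution of \eqref{euler}. It is supported on $m$ disjoint real analytic closed curves, each bounding a strictly convex domain.
\end{theorem}

Next we consider two mirror symmetric sheets of opposite signs, moving vertically with speed $W$. Suppose that $\overline{w(\zeta)}=w(\bar\zeta)$. With the same $c$, take $\sigma_0=1$, $\sigma_1=-1$ and
\begin{equation}\label{trav}
z_0(t,\alpha)=iWt+\varepsilon w\big(e^{i(\alpha+ct)}\big),\qquad z_1(t,\alpha)=2d-\overline{z_0(t,\alpha)}.
\end{equation}
Equation \eqref{BR} for $j=1$ is then minus the conjugate of the equation for $j=0$. In the latter, after the shift by $ct$, the denominator of the term $k=1$ is $\varepsilon w(\zeta)+\varepsilon w(\bar\eta)-2d$. Replacing $\beta$ by $-\beta$ in this term and using $h_2(a,b)=1/(2d-a-b)$, we get
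\[
W+\frac1{2\varepsilon}\overline{Dw}=\frac1\varepsilon\,PV\!\fint\frac{d\beta}{w(\zeta)-w(\eta)}+I_2(\varepsilon,w).
\]
Thus \eqref{trav} solves \eqref{BR} for all $t\in\R$ if and only if
\begin{equation}\label{G}
G(\varepsilon,W,w):=E(w)+\varepsilon\big[W-I_2(\varepsilon,w)\big]=0.
\end{equation}

\begin{theorem}\label{thm2}
Let $d>0$. For every sufficiently small $\varepsilon>0$ there are a measure $\mu_\varepsilon$ as in \eqref{mu}--\eqref{Rgamma} and a speed
\[
W=\frac1{2d}+O(\varepsilon^4)
\]
with the following property. If $\vartheta_{0,\varepsilon}$ is $\mu_\varepsilon$ minus its image under $z\mapsto2d-z$, then
\[
\vartheta_\varepsilon(t,z)=\vartheta_{0,\varepsilon}(z-iWt),\qquad t\in\R,
\]
is a vortex sheet solution of \eqref{euler}. It is supported on two disjoint real analytic closed curves, each bounding a strictly convex domain.
\end{theorem}

\begin{remark}
These results contain Theorems 1.1 and 1.2 of \cite{CQZ}, where $d>1$ and the errors in $\Omega$ and $W$ are $O(\varepsilon)$. The proof in \cite{CQZ} fixes the position of the sheet through the first Fourier coefficients of $R$ and $\gamma$, and takes the mean radius as parameter. Here the center of vorticity of $\mu_\varepsilon$ is the origin. The mean radius $\varepsilon\fint R\,dx=\varepsilon+O(\varepsilon^3)$ of our solutions depends continuously on $\varepsilon$, so it too takes every small positive value.
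\end{remark}

Three features make the proof short. First, the strength is no longer an unknown, so there is only one equation. Second, the kernel in \eqref{E} is the Cauchy kernel of the circle divided by an invertible element of a Banach algebra. This one observation replaces all the regularity estimates. Third, $E(w)$ has mean exactly zero, so $\Omega$ and $W$ are given by explicit integrals. Moreover, \eqref{F} and \eqref{G} contain no negative power of $\varepsilon$.

Several ingredients come from earlier work. The circulation parameter is classical \cite{Bir,Rott}; it is used for relative equilibria of open sheets, without the drift $ct$, in \cite{PLS}. The expansion of the Birkhoff--Rott integral in a weighted Fourier algebra is an idea of Duchon and Robert \cite{DR}. The plan of applying the implicit function theorem at point vortices, with the speed chosen as a function of the shape, is that of Hmidi and Mateu \cite{HM} for patches, and is also followed in \cite{CQZ}. Finally, the linearization at a circle is familiar from the Kelvin--Helmholtz problem (see for instance \cite{WM}), and it also leads to $2\times2$ blocks in \cite{CQZ}.

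Section 2 introduces the function spaces and two linear operators. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} follows from the same lemmas in Section 4.

\section{Functional settings and two linear operators}

Let $\A_1$ and $\A_2$ be the spaces of series $u=\sum_{n\in\Z}u_n\zeta^n$ on $\T$ and $U=\sum_{p,q\in\Z}U_{p,q}\zeta^p\eta^q$ on $\T^2$ with \emph{real} coefficients and finite norms
\[
\|u\|_{\A_1}=\sum_n2^{|n|}|u_n|,\qquad\|U\|_{\A_2}=\sum_{p,q}2^{|p|+|q|}|U_{p,q}|.
\]
The weights are submultiplicative, so these spaces are real Banach algebras. Their elements are real analytic, and their norms dominate the supremum norm and, up to a constant, each $C^l$ norm. The maps $u\mapsto\overline u$ from $\A_1$ to itself, $u\mapsto u(\zeta)$ and $u\mapsto u(\eta)$ from $\A_1$ to $\A_2$, and $U\mapsto\fint U\,d\beta$ from $\A_2$ to $\A_1$ are linear and have norm one.

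We shall solve \eqref{F} and \eqref{G} in the Banach spaces
\[
Y=\{u\in\A_1:\ u_0=0\},\qquad X=\Big\{w\in Y:\ \|w\|_X:=\sum_n|n|2^{|n|}|w_n|<\infty\Big\}.
\]
Since $D\zeta^n=n\zeta^n$, the operator $D:X\to Y$ is an isometry. Every $w\in X$ satisfies $\overline{w(\zeta)}=w(\bar\zeta)$. Define
\[
Qw(\zeta,\eta)=\frac{w(\zeta)-w(\eta)}{\zeta-\eta},\qquad HU(\zeta)=PV\!\fint\frac{U(\zeta,\eta)}{\zeta-\eta}\,d\beta,
\]
where $Qw(\zeta,\zeta)=w'(\zeta)$.

\begin{lemma}\label{lemQH}
The operators $Q:X\to\A_2$ and $H:\A_2\to\A_1$ are bounded, with $\|Q\|\le2$ and $\|H\|\le1$. For $n\ge1$ and $p,q\in\Z$,
\begin{equation}\label{Qn}
Q\zeta^n=\sum_{q=0}^{n-1}\zeta^{n-1-q}\eta^q,\qquad Q\zeta^{-n}=-\sum_{q=1}^{n}\zeta^{q-n-1}\eta^{-q},
\end{equation}
\begin{equation}\label{Hpq}
H(\zeta^p\eta^q)=\begin{cases}\ \ \frac12\zeta^{p+q-1}&\text{if }q\le0,\\[2pt]-\frac12\zeta^{p+q-1}&\text{if }q\ge1.\end{cases}
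\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{Qn} are finite geometric sums. They give $\|Q\zeta^{\pm n}\|_{\A_2}\le n2^{n+1}=2\|\zeta^{\pm n}\|_X$, and summation gives $\|Q\|\le2$.

From $\frac1{\zeta-\eta}=\frac1{2\zeta}\big(1+i\cot\frac{\beta-\alpha}2\big)$ we get $H1=\frac1{2\zeta}$. Hence
\[
HU(\zeta)=\frac{U(\zeta,\zeta)}{2\zeta}-\fint\frac{U(\zeta,\zeta)-U(\zeta,\eta)}{\zeta-\eta}\,d\beta.
\]
In particular $H$ is continuous from $C^1(\T^2)$ to $C(\T)$, so it acts term by term on $\A_2$. For $U=\zeta^p\eta^q$ the last integral is $\zeta^p\fint Q\zeta^q\,d\beta$. By \eqref{Qn}, it equals $\zeta^{p+q-1}$ if $q\ge1$ and $0$ otherwise. This proves \eqref{Hpq}. The bound on $H$ follows from $\frac12\,2^{|p+q-1|}\le2^{|p|+|q|}$.
\end{proof}

\section{Existence of co-rotating vortex sheets}

We work in the neighborhood
\[
V=\big\{w\in X:\ \|w-\zeta\|_X<\tfrac12\big\}
\]
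of the unit circle. The next three lemmas treat the regularity of the functionals, the linearization, and the choice of $\Omega$.

\begin{lemma}\label{lemreg}
Every $w\in V$ is an embedding of $\T$. The map $E:V\to\A_1$ is smooth, takes its values in $Y$, and satisfies $E(\zeta)=0$. For some $\varepsilon_1>0$, the map $I_m:(-\varepsilon_1,\varepsilon_1)\times V\to\A_1$ is smooth.
\end{lemma}

\begin{proof}
Write $w=\zeta+f$. Then $Qw=1+Qf$ and $\|Qf\|_{\A_2}<1$. So $Qw$ has no zero on $\T^2$, which says that $w$ is injective and $w'\ne0$. Since $w(\zeta)-w(\eta)=(\zeta-\eta)\,Qw$, we have
\begin{equation}\label{series}
E(w)=\frac12\overline{Dw}-HU,\qquad U=\frac1{Qw}=\sum_{l=0}^\infty(-Qf)^l\in\A_2.
\end{equation}
A convergent power series in a Banach algebra defines a smooth map, and $D$, $Q$, $H$ are bounded linear operators. Hence $E$ is smooth. Also $E(\zeta)=\frac12\zeta^{-1}-H1=0$.

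The function $\overline{Dw}$ has mean zero. The function $U$ is symmetric in $\zeta$ and $\eta$, so $U_{p,q}=U_{q,p}$, and \eqref{Hpq} gives
\[
\Pm HU=\frac12\sum_{q\le0}\big(U_{1-q,q}-U_{q,1-q}\big)=0.
\]
Thus $E(w)\in Y$.

Finally, choose $\varepsilon_1$ so that $h_m$ is holomorphic near the closed bidisc $|a|,|b|\le3\varepsilon_1$. On $V$ we have $\|w\|_{\A_1}<3$. For $|\varepsilon|<\varepsilon_1$ we may therefore substitute the elements $\varepsilon w(\zeta)$ and $\varepsilon w(\eta)$ of $\A_2$ into the Taylor series of $h_m$, whose coefficients are real. This gives a smooth map into $\A_2$, and $I_m$ is its mean in $\beta$.
\end{proof}

By \eqref{series}, the derivative of $E$ at $\zeta$ is the bounded operator
\[
Lf=\frac12\overline{Df}+HQf.
\]

\begin{lemma}\label{lemlin}
The operator $L:X\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{Qn} and \eqref{Hpq}, $HQ\zeta^n$ equals $\frac{2-n}2\zeta^{n-2}$ for $n\ge1$ and $\frac n2\zeta^{n-2}$ for $n\le-1$. Put $e_n=\zeta^n/n$, so that $\|e_n\|_X=2^{|n|}$. Then $Le_1=\zeta^{-1}$, $Le_2=\frac12\zeta^{-2}$, and for $n\ge3$,
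\[
Le_n=\frac12\Big(\zeta^{-n}-\frac{n-2}n\,\zeta^{n-2}\Big),\qquad Le_{2-n}=\frac12\big(\zeta^{-n}+\zeta^{n-2}\big).
\]
Thus $L$ maps the span of $(e_n,e_{2-n})$ to the span of $(\zeta^{-n},\zeta^{n-2})$, with the matrix
\[
M_n=\frac12\begin{pmatrix}1&1\\-\frac{n-2}n&1\end{pmatrix},\qquad M_n^{-1}=\frac n{n-1}\begin{pmatrix}1&-1\\\frac{n-2}n&1\end{pmatrix}.
\]
The sets $\{1\}$, $\{2\}$, $\{n,2-n\}$ with $n\ge3$ partition $\Z\setminus\{0\}$, and so do the sets $\{-1\}$, $\{-2\}$, $\{-n,n-2\}$. Hence $L$ is a direct sum of invertible blocks. The entries of $M_n^{-1}$ are at most $\frac32$ in absolute value, and the four basis vectors of the $n$th block have norms between $2^{n-2}$ and $2^n$. So the inverses of the blocks are uniformly bounded. Since the norms of $X$ and $Y$ are the sums of the norms over the blocks, $L$ has a bounded inverse.
\end{proof}

For $w\in V$, both $E(w)$ and $\overline w$ have mean zero, so $\Pm F=\varepsilon(\Pm I_m-\Omega d)$. Therefore $F$ takes its values in $Y$ once we choose
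\begin{equation}\label{Omega}
\Omega(\varepsilon,w)=\frac1d\,\Pm I_m(\varepsilon,w).
\end{equation}
This is a smooth real function by Lemma \ref{lemreg}. The next lemma compares it with the angular velocity of the point vortices.

\begin{lemma}\label{lemspeed}
For $|\varepsilon|<\varepsilon_1$ and $w\in V$,
\[
\Big|\Pm I_m(\varepsilon,w)-\frac{m-1}{2d}\Big|\le C\varepsilon^2\|w-\zeta\|_X.
\]
\end{lemma}

\begin{proof}
Split $h_m$ into its Taylor polynomial of degree one and a remainder $r$. Since $\Pm w=0$, the polynomial contributes exactly $h_m(0,0)=\frac{m-1}{2d}$ to $\Pm I_m$. The function $r(\varepsilon\zeta,\varepsilon\eta)$ is a power series without constant term, so it has mean zero on $\T^2$. Finally $|\nabla r(a,b)|\le C(|a|+|b|)$ for $|a|,|b|\le3\varepsilon_1$, and therefore
\[
\big|r\big(\varepsilon w(\zeta),\varepsilon w(\eta)\big)-r(\varepsilon\zeta,\varepsilon\eta)\big|\le C\varepsilon^2\|w-\zeta\|_X.\qedhere
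\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lemreg} and \eqref{Omega},
\[
F^*(\varepsilon,w):=F\big(\varepsilon,\Omega(\varepsilon,w),w\big)
\]
is a smooth map from $(-\varepsilon_1,\varepsilon_1)\times V$ to $Y$. At $\varepsilon=0$ the function $I_m$ is the constant \eqref{h0}, so the bracket in \eqref{F} vanishes for our choice of $\Omega$. Consequently
\[
F^*(0,\zeta)=0,\qquad\partial_\varepsilon F^*(0,\zeta)=0,\qquad\partial_wF^*(0,\zeta)=L.
\]
By Lemma \ref{lemlin} and the implicit function theorem, there is a smooth curve $\varepsilon\mapsto w_\varepsilon\in V$, defined for small $|\varepsilon|$, with $w_0=\zeta$ and $F^*(\varepsilon,w_\varepsilon)=0$. Its derivative at $\varepsilon=0$ is $-L^{-1}\partial_\varepsilon F^*(0,\zeta)=0$, so
\begin{equation}\label{small}
\|w_\varepsilon-\zeta\|_X=O(\varepsilon^2).
\end{equation}
Lemma \ref{lemspeed} now gives $\Omega=\frac{m-1}{2d^2}+O(\varepsilon^4)$.

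Take $w=w_\varepsilon$ in \eqref{rot}. The resulting curves are real analytic embeddings. They lie within $2\varepsilon$ of the points $d-d\omega^ke^{i\Omega t}$, so they are disjoint for small $\varepsilon>0$. By \eqref{F} they solve \eqref{BR} for all $t$. Let $\mu_\varepsilon$ be the image of $d\alpha$ under $\alpha\mapsto\varepsilon w(e^{i\alpha})$. Since $d\alpha$ is invariant under shifts, the measure \eqref{measure} is the measure $\vartheta_\varepsilon$ of the theorem.

It remains to describe $\mu_\varepsilon$. By \eqref{small}, the curvature of $\varepsilon w(\T)$ is
\[
\frac{\operatorname{Im}\big(\overline{\partial_\alpha w}\,\partial_\alpha^2w\big)}{\varepsilon|\partial_\alpha w|^3}=\frac{1+O(\varepsilon^2)}{\varepsilon}>0,
\]
so this simple closed curve bounds a strictly convex domain. Next, write $\log(w/\zeta)=\rho(\alpha)+i\theta(\alpha)$, with the principal logarithm. The functions $\rho$ and $\theta$ are periodic, real analytic and $O(\varepsilon^2)$ in $C^1$. Since $w$ has real coefficients, $\rho$ is even and $\theta$ is odd. Thus $x=\alpha+\theta(\alpha)$ is an odd analytic diffeomorphism of $\R/2\pi\Z$. If $\alpha(x)$ is its inverse, then \eqref{mu} and \eqref{Rgamma} hold with the even analytic functions $R(x)=e^{\rho(\alpha(x))}$ and $\gamma(x)=\alpha'(x)$.
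\end{proof}

\section{Existence of traveling vortex sheets}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the lemmas of Section 3 with $m=2$. Choose $W(\varepsilon,w)=\Pm I_2(\varepsilon,w)$. Then \eqref{G} becomes
\[
G^*(\varepsilon,w):=E(w)+\varepsilon\big[\Pm I_2(\varepsilon,w)-I_2(\varepsilon,w)\big]=0.
\]
By Lemma \ref{lemreg}, $G^*$ is a smooth map from $(-\varepsilon_1,\varepsilon_1)\times V$ to $Y$. The bracket vanishes at $\varepsilon=0$, so
\[
G^*(0,\zeta)=0,\qquad\partial_\varepsilon G^*(0,\zeta)=0,\qquad\partial_wG^*(0,\zeta)=L.
\]
Lemma \ref{lemlin} and the implicit function theorem give a smooth curve of solutions $w_\varepsilon\in V$ satisfying \eqref{small}. By Lemma \ref{lemspeed}, $W=\frac1{2d}+O(\varepsilon^4)$.

The curves \eqref{trav} with $w=w_\varepsilon$ lie within $2\varepsilon$ of $iWt$ and $2d+iWt$, so they are disjoint for small $\varepsilon>0$. By \eqref{G} they solve \eqref{BR} for all $t$. Define $\mu_\varepsilon$ as in Section 3. It is invariant under conjugation, so its images under $z\mapsto2d-\bar z$ and $z\mapsto2d-z$ coincide. Hence \eqref{measure} is the measure $\vartheta_\varepsilon$ of the theorem. The last paragraph of the proof of Theorem \ref{thm1} used only \eqref{small}, and it again gives the convexity and \eqref{mu}--\eqref{Rgamma}.
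\end{proof}

\begin{remark}
In neither theorem are $R$ and $\gamma$ both constant. Otherwise $w=a\zeta$ with $a>0$, and then $I_m(\varepsilon,w)=h_m(\varepsilon a\zeta,0)$. The rational function $h_m(\cdot,0)$ is not constant, so $I_m$ contains a positive power of $\zeta$. This is impossible, since all other terms of \eqref{F} and \eqref{G} are then combinations of $1$ and $\zeta^{-1}$.
\end{remark}

\end{document}
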